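# On the Range of Applicability of Geodesic Deviation Equations of Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for how long the geodesic deviation equations, summed to all orders, describe a neighboring orbit in Schwarzschild and Kerr spacetime. For a generic deviation of size $\epsilon$ the series has a finite lifetime, after which it diverges. We derive this lifetime as $\epsilon\to0$, including its constant. Along eccentric Schwarzschild orbits, convergence ends when the accumulated time lag between the two bodies equals the imaginary time needed to cross the centrifugal barrier. Along generic bound Kerr orbits, the lifetime is again proportional to $1/\epsilon$ and is fixed by the secular part of the first order solution. For stable, marginally stable and unstable circular Schwarzschild orbits it grows like $\epsilon^{-1}\log(1/\epsilon)$, $\epsilon^{-1/4}$ and $\log(1/\epsilon)$, respectively. We apply the results to the line of nodes and to Shirokov's configuration.

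## 1 Introduction

Satellite gravimetry infers the field of the Earth from the relative motion of spacecraft that are tracked over many revolutions. A model of this motion must therefore be judged by how long it remains valid.

Philipp, Puetzfeld and Lämmerzahl [1] compared the first order deviation from circular Schwarzschild geodesics with exact orbits. They found that geodesy requires higher orders, and argued that artifacts such as a moving line of nodes disappear as the order grows. Higher order equations were studied by Bażański [2] and solved at low orders around circular Schwarzschild and Kerr orbits in [3, 4]. Koekoek and van Holten [5] removed resonant terms at second order by the Poincaré–Lindstedt method. Vines [6] and Kim [7] derived the covariant equations to all orders. In other systems, the convergence of Taylor expansions in the initial data has been examined numerically [8, 9]. To our knowledge, the time interval on which the geodesic deviation series converges has not been determined.

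In this work we prove matching upper and lower bounds for that interval. The table gives the lifetime $S_*$, in proper time, for generic deviations as $\epsilon\to0$. The constants are defined in the theorems.

| Reference geodesic | Lifetime $S_*$ | Theorem |
|---|---|---|
| Kerr, eccentric and inclined | $h/\lvert\epsilon\rvert$ | 1 |
| Schwarzschild, eccentric | $\sigma/\lvert\gamma\epsilon\rvert$ | 2, 4 |
| Circular, $R>6m$, coplanar deviation | $\lvert\kappa\epsilon\rvert^{-1}\log(A/\lvert\alpha\epsilon\rvert)$ | 3, 4 |
| Circular, $R=6m$ | $(162\,\Gamma(\frac14)^4m^3/\pi)^{1/2}\lvert\delta\epsilon\rvert^{-1/4}$ | 5 |
| Circular, $3m<R<6m$ | $\lambda^{-1}\log(D/\lvert\alpha\epsilon\rvert)$ | 5 |

For stable orbits we also cover degenerate deviations, whose frequency shift begins at any higher order.

Section 2 explains the mechanism in Newtonian gravity. Section 3 defines the problem in General Relativity (GR), treats Kerr spacetime, and locates the complex singularities of Schwarzschild orbits. Section 4 derives the explicit lifetimes and their consequences. We conclude in section 5, and Appendix A lists our conventions.

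## 2 Deviation Series in Newtonian Gravity

This section serves as motivation only. A Kepler orbit with semi-major axis $R$ and eccentricity $e$ obeys

$$r=R(1-e\cos u),\qquad \Omega_K t=u-e\sin u .$$

The function $r(t)$ has branch points where $r=0$. It is classical [10] that they lie at distance

$$\sigma_N=\Omega_K^{-1}\Big[\operatorname{arcosh}(1/e)-\sqrt{1-e^2}\Big] \tag{1}$$

from the real time axis.

If a second satellite has period $T(1+\gamma\epsilon+\dots)$, it lags behind the first by about $\gamma\epsilon t$. A power series in $\epsilon$ is sensitive to complex $\epsilon$, for which this lag is complex. We therefore expect divergence once $|\gamma\epsilon|t>\sigma_N$.

This is not yet a proof, because a limit of functions can have a singularity that none of the functions has. In GR we close this gap by showing that a convergent deviation series must avoid certain values, so that Montel's theorem applies.

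## 3 Deviation Series in General Relativity

### 3.1 Radius of Convergence and Lifetime

Let $X^\mu(s,\epsilon)$ be a family of timelike geodesics, each parametrized by its proper time $s$, with initial data real-analytic in $\epsilon$. The reference curve is $Y^\mu=X^\mu(\cdot,0)$. In coordinates $(t,r,\vartheta,\varphi)$ we expand

$$X^\mu(s,\epsilon)=Y^\mu(s)+\sum_{n\ge1}\epsilon^n\eta_n^\mu(s). \tag{2}$$

Here $\eta_1$ solves the geodesic deviation equation, and $\eta_n$ solves the coordinate form of the $n$th order equation [3, 5]. Define

$$\frac1{\rho(S)}=\limsup_{n\to\infty}\Big(\max_\mu\max_{0\le s\le S}|\eta^\mu_n(s)|\Big)^{1/n},\qquad S_*(\epsilon)=\sup\{S:\rho(S)>|\epsilon|\}.$$

For $|\epsilon|<\rho(S)$ the series converges uniformly on $[0,S]$. For $|\epsilon|>\rho(S)$ its terms are unbounded there. Since $\rho$ is non-increasing, its asymptotics determine those of $S_*$. We write $\rho_r\ge\rho$ for the radius of the component $r$ alone.

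Throughout, $\epsilon$ lies in a small fixed complex disc on which the constants of motion, simple turning points and frequencies are holomorphic.

**Lemma 1.** *Differentiating a component of (2) with respect to $s$, once or twice, does not decrease its radius of uniform convergence on $[0,S]$.*

*Proof.* Let $\varrho$ be smaller than that radius. By analytic dependence on initial data, $|\eta_n|\le C^{n+1}$ on a fixed complex neighborhood of $[0,S]$. The Chebyshev expansion truncated at degree $Kn$ therefore approximates $\eta_n$ and two derivatives to within $C_1^{n+1}\theta^{Kn}$, with $\theta<1$. Choose $K$ so that this is $O(\varrho^{-n})$. The polynomial is then $O(\varrho^{-n})$, and by Markov's inequality its first two derivatives are $O(n^4\varrho^{-n})$. ∎

By the identity theorem, the sum of the series thus satisfies the equations of motion and their first integrals, with denominators cleared, at all complex $\epsilon$ in its disc of convergence.

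Our lower bounds on $\rho$ come from Cauchy's estimates. Most upper bounds use the following combination of the theorems of Montel, Vitali and Hurwitz [11].

**(M)** *Suppose that holomorphic functions on a domain omit two fixed values and converge to a finite limit on an open subset. Then they converge locally uniformly on the whole domain. The limit omits these values too, unless it is identically equal to one of them.*

### 3.2 Deviation Series in Kerr Spacetime

Let $0<|a|<m$. We put $z=\cos\vartheta$, $\Sigma=r^2+a^2z^2$, $\Delta=r^2-2mr+a^2=(r-r_+)(r-r_-)$ and $P=E(r^2+a^2)-aL_z$. With $v_r=\Sigma\dot r$ and $v_z=\Sigma\dot z$, Carter's equations [12] read

$$\begin{aligned}
v_r^2&=\mathcal R(r):=P^2-\Delta\,[r^2+(L_z-aE)^2+Q],\\
v_z^2&=Z(z):=(1-z^2)[Q-a^2(1-E^2)z^2]-L_z^2z^2,\\
\Delta\Sigma\,\dot t&=(r^2+a^2)P+a\Delta\,[L_z-aE(1-z^2)],\\
(1-z^2)\Delta\Sigma\,\dot\varphi&=a(1-z^2)(P-E\Delta)+L_z\Delta .
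\end{aligned}\tag{3}$$

We call $Y$ *generic* if $0<E<1$, $Q>0$, $L_z\ne0$, $P(r_\pm)\ne0$, and $r$ oscillates between simple roots $r_a>r_p>r_+$ of $\mathcal R$.

**Lemma 2.** *If $Y$ is generic, then $\Sigma\Delta(1-z^2)\neq0$ for $0\le s\le S$ and $|\epsilon|<\rho(S)$.*

*Proof.* The third equation of (3) excludes $\Delta=0$, and the fourth then excludes $z=\pm1$. If $\Sigma=0$, then $v_r=v_z=0$, so $r$ and $z$ are roots of $\mathcal R$ and $Z$.

At $\epsilon=0$ we have $\mathcal R(0)=-a^2Q<0$ and $\mathcal R(r_\pm)>0$, while $\mathcal R<0$ just below $r_p$. Hence all four roots of $\mathcal R$ are positive. All roots of $Z$ are real, since $Z(0)>0>Z(\pm1)$ and its leading coefficient is positive. Thus $\Sigma>0$ at every pair of roots, and $\Sigma\ne0$ persists for small complex $\epsilon$. ∎

The state $\xi=(r,v_r,z,v_z)$ moves on a two-torus, cf. [13]. Put $W_r=v_r\partial_r+\frac12\mathcal R'\partial_{v_r}$ and $W_z=v_z\partial_z+\frac12Z'\partial_{v_z}$. The fields

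$$U_1=(W_r+W_z)/\Sigma,\qquad U_2=(a^2z^2W_r-r^2W_z)/\Sigma$$

commute, since they are dual to the closed forms $r^2dr/v_r+a^2z^2dz/v_z$ and $dr/v_r-dz/v_z$. The first field generates the geodesic motion. Their flows provide angles $q\in\mathbb R^2/\mathbb Z^2$ and an embedding $F_\epsilon$ of the torus, analytic in $(\epsilon,q)$, with

$$\xi(s,\epsilon)=F_\epsilon\big(q(\epsilon)+\omega(\epsilon)s\big).$$

Each $\partial/\partial q_i$ is a linear combination of $U_1$ and $U_2$ with coefficients analytic in $\epsilon$.

Suppose that $\omega(\epsilon)=\omega(0)+\nu\epsilon^j+\dots$ with $\nu\ne0$, and call $V=\nu\cdot\partial_q$ the *drift field*. For $j=1$ it is the secular part of the first order solution, since $\partial_\epsilon\xi|_{\epsilon=0}=sV+O(1)$.

Let $d(q)$ be the radius of the largest disc about $w=0$ to which the integral curve $w\mapsto F_0(q+\nu w)$ extends holomorphically with $\Sigma\Delta(1-z^2)\ne0$. Let $\mathcal T$ be the closure of $\{q(0)+\omega(0)s\}$, which is the whole torus unless $Y$ is resonant. Put $h=\inf_{\mathcal T}d$.

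**Theorem 1.** *For generic $Y$ we have $0<h<\infty$ and*

$$\lim_{S\to\infty}S\,\rho(S)^j=h .$$

*If instead $\omega(\epsilon)$ is constant, then $\inf_S\rho(S)>0$.*

*Proof.* Compactness gives $h>0$. If $d(q)=\infty$, then $r$ and $z$ are entire functions of $w$ that omit two values each. By Picard's theorem they are constant, and hence so are $v_r$ and $v_z$. This contradicts $\nu\neq0$.

*Lower bound.* Fix $h'<h$, and let $|\epsilon|^j\le h'/S$ and $s\le S$. We obtain $\xi(s,\epsilon)$ from $F_\epsilon(q(\epsilon)+\omega(0)s)$ by flowing for the complex time $w=\epsilon^js$ along $\epsilon^{-j}[\omega(\epsilon)-\omega(0)]\cdot\partial_q$. As $S\to\infty$, this field tends to $V$ and the starting point approaches $F_0(\mathcal T)$ uniformly.

The integral curves of $V$ with $q\in\mathcal T$ and $|w|\le h'$ fill a compact subset of $\{\Sigma\Delta(1-z^2)\ne0\}$. By holomorphic dependence on data and parameters, $\xi$ is holomorphic in $\epsilon$ and stays in this open set for large $S$. Then $\vartheta=\arccos z$ is holomorphic, and by (3) so are $t$ and $\varphi$. Hence $S\rho^j\ge h'$. For constant $\omega$ no flow is needed, and a fixed disc works for all $S$.

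*Upper bound.* Suppose that $S\rho^j\ge h''>h$ along a sequence $S\to\infty$. Choose $q_*\in\mathcal T$ and $d'$ with $d(q_*)<d'<h''$. A linear flow returns to each neighborhood of $q_*$ with bounded gaps. We can therefore choose $s\le S$ with $s/S\to1$ and $q(0)+\omega(0)s\to q_*$.

The functions $x\mapsto\xi(s,xs^{-1/j})$ are eventually holomorphic on $|x|^j<d'$. Near $x=0$ they converge to $F_0(q_*+\nu x^j)$. By Lemma 2 and (M), their components $r$ and $z$ converge on the whole disc, and the limits omit $r_\pm$ and $\pm1$. By (3), $v_r$ and $v_z$ are locally bounded, so they converge as well. The limit of $\Sigma$ has no zeros by Hurwitz's theorem. The limit of $\xi$ is a function of $x^j$, so $d(q_*)\ge d'$, a contradiction. ∎

### 3.3 Complex Orbits in Schwarzschild Spacetime

We now set $a=0$ and place $Y$ in the equatorial plane. Let $L$ be the total angular momentum and $\psi$ the angle swept in the orbital plane. Then

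$$r^3\dot r^2=\mathcal P(r):=E^2r^3-(r-2m)(r^2+L^2),\qquad \ddot r=-\frac m{r^2}+\frac{L^2(r-3m)}{r^4}, \tag{4}$$

$$(r-2m)\dot t=Er,\quad r^2\dot\psi=L,\quad r^2\sin^2\!\vartheta\,\dot\varphi=L_z,\quad \cos\vartheta=b_+e^{i\psi}+b_-e^{-i\psi}. \tag{5}$$

The coefficients $b_\pm(\epsilon)$ describe the tilt of the orbital plane. They are analytic, complex conjugate for real $\epsilon$, and zero at $\epsilon=0$. For a stable bound orbit,

$$\mathcal P=(1-E^2)(r_a-r)(r-r_p)(r-r_3),\qquad 2m<r_3<r_p\le r_a .$$

**Lemma 3.** *Let $0\le s\le S$.*

*(a) For $|\epsilon|<\rho(S)$ we have $r\ne0,2m$ and $\cos\vartheta\ne\pm1$.*

*(b) If $Y$ is a stable bound orbit, then $G=\sqrt{1-r/r_3(\epsilon)}$ is holomorphic on $|\epsilon|<\rho_r(S)$ and omits $\pm1$.*

*Proof.* Part (a) follows from (5). For (b), Eq. (4) excludes $r=0$, since $\mathcal P(0)=2mL^2\neq0$. As $r_3$ is a simple root, (4) also shows that every zero of $r-r_3(\epsilon)$, as a function of $\epsilon$, has even order. ∎

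Applying (M) to $G$ shows that its convergence statement holds for $r$ itself on $|\epsilon|<\rho_r(S)$.

**Circular orbits.** For a circular orbit of radius $R$,

$$L^2=\frac{mR^2}{R-3m},\qquad 1-E^2=\frac{m(R-4m)}{R(R-3m)},\qquad k^2=\frac{m(R-6m)}{R^3(R-3m)},$$

where $k$ is the radial frequency. For $R>6m$ we have $r_3=2mR/(R-4m)$.

Near such a stable orbit we use the convergent normal form for one degree of freedom [14], whose construction we recall. By the Morse lemma, $\dot r^2+x^2$ is conserved for a local coordinate $x(r,L)$ that is analytic in both arguments. The variables $Z_\pm=x\mp i\dot r$ obey $\dot Z_\pm=\pm ix'Z_\pm$. Expand $1/x'=\sum c_{ln}Z_+^lZ_-^n$ and put

$$\frac1k=\sum_l c_{ll}(Z_+Z_-)^l,\qquad \chi=k\sum_{l\ne n}\frac{c_{ln}Z_+^lZ_-^n}{i(l-n)} .$$

Then $\dot\chi=k-x'$, so $\zeta_\pm\propto Z_\pm e^{\pm i\chi}$ rotate uniformly. With $R_L$ the circular radius belonging to $L$, we obtain

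$$r=\mathcal F(L;\zeta_+,\zeta_-)=R_L+\zeta_++\zeta_-+\dots,\qquad \zeta_\pm=\alpha_\pm(\epsilon)e^{\pm ik(\epsilon)s}. \tag{6}$$

The amplitudes $\alpha_\pm$ are analytic, complex conjugate for real $\epsilon$, and zero at $\epsilon=0$.

At the reference value of $L$, write $\mathcal F(L;\zeta,0)=\mathcal F(L;0,\zeta)=R+f(\zeta)$. This complex orbit has the energy of the circular one, so (4) gives

$$\frac{d\log\zeta}{dr}=\frac{g(r)}{r-R},\qquad g(r)^2=\frac{(R-6m)\,r^3}{R^2[(R-4m)r-2mR]},\qquad g(R)=1. \tag{7}$$

It reaches $r_3$ at $\zeta=-A$, where

$$\log A=\lim_{r\to R^-}\Big[\log(R-r)+\int_{r_3}^r\frac{g(r')\,dr'}{R-r'}\Big].$$

With $y^2=1-r_3/r$ and $u^2=1-r_3/R$, the integral equals

$$2\operatorname{artanh}\frac yu-u(3-u^2)\operatorname{artanh}y-\frac{u(1-u^2)y}{1-y^2}.$$

Taking the limit yields

$$A=\frac{2R(R-6m)}{m}\exp\!\big[-u^2-u(3-u^2)\operatorname{artanh}u\big],\qquad u=\sqrt{\frac{R-6m}{R-4m}} . \tag{8}$$

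**Eccentric orbits.** For $r_p<r_a$, let $T$ be the proper radial period and put

$$\sigma=\int_{r_3}^{r_p}\frac{r^{3/2}\,dr}{\sqrt{-\mathcal P(r)}} . \tag{9}$$

This is the imaginary proper time needed to cross the centrifugal barrier. In the weak field limit, $\sigma$ reduces to (1) and $A/R\to\exp(-1)$.

**Lemma 4.**

*(a) An eccentric solution $r(s)$ is holomorphic in the strip $|\operatorname{Im}s|<\sigma$, and in no wider strip.*

*(b) For $R>6m$, the function $r=R+f(\zeta)$ is holomorphic in the disc $|\zeta|<A$, and in no larger disc.*

*In these domains $r$ takes no value in $(-\infty,r_3]$. In particular, $r\ne0,2m$.*

*Proof.* (a) Put the periapsis at $s=0$, and consider $s(r)=\int_{r_p}^r r^{3/2}\mathcal P^{-1/2}dr$ on $\operatorname{Im}r\ge0$. This function is continuous and tends to infinity with $r$. With $\tau=\int_0^{r_3}r^{3/2}\mathcal P^{-1/2}dr$, its boundary values are:

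| $r$ | $(-\infty,0)$ | $[0,r_3]$ | $[r_3,r_p]$ | $[r_p,r_a]$ | $[r_a,\infty)$ |
|---|---|---|---|---|---|
| $s$ | $\tau+i(-\infty,\sigma)$ | $i\sigma+[0,\tau]$ | $i[0,\sigma]$ | $[0,T/2]$ | $T/2+i[0,\infty)$ |

Fix $0<x<T/2$ and continue the solution along $s=x+iy$ by solving $dr/dy=i/s'(r)$. The solution enters the upper half-plane, where this equation is regular. It stays bounded because $s(r)=x+iy$ does.

It can thus be continued until it approaches a real point $r_*$ with $s(r_*)=x+iy$. For $0<y<\sigma$ the table leaves only $r_*<0$. On the negative axis, however, $i/s'$ is real and regular. That axis is itself a trajectory and cannot be reached.

On the lines $x=0$ and $x=T/2$, the solution is real and exceeds $r_3$ for $0\le y<\sigma$. Periodicity, evenness and complex conjugation extend these statements to the whole strip.

Finally, $r(i\sigma)=r_3$ and $\dot r(i\sigma)=0$. Along $\operatorname{Im}s=\sigma$ the solution is real and falls to $r=0$ in the time $\tau$, with $|\dot r|\to\infty$. This rules out a wider strip.

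(b) Apply the same argument to $\Lambda(r)=\log\zeta$ from (7), continuing along rays $0<\arg\zeta<\pi$. We have $|\Lambda|\to\infty$ as $r\to R$ or $r\to\infty$. On the real axis,

- $\operatorname{Im}\Lambda=0$ on $(R,\infty)$,
- $\operatorname{Im}\Lambda=\pi$ on $(r_3,R)$,
- $\operatorname{Re}\Lambda=\log A$ on $[0,r_3]$,
- $\Lambda'$ is real on $(-\infty,0)$, so this half-line is a trajectory of $dr/d\log|\zeta|=1/\Lambda'$.

Hence $r$ stays in the upper half-plane along each ray as long as $|\zeta|<A$. For real $\zeta\in(-A,A)$ it is real and exceeds $r_3$. Conjugation gives the lower half-disc. Along $|\zeta|=A$, starting from $-A$, the solution falls from $r_3$ to $0$, which rules out a larger disc. ∎

## 4 Range of Applicability in Schwarzschild Spacetime

We first treat the area radius $r$, which is a geometrically defined scalar, and then the other components.

### 4.1 Elliptical Reference Orbits

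**Theorem 2.** *Let $Y$ be eccentric and $T(\epsilon)=T(1+\gamma\epsilon^j+\dots)$ with $\gamma\ne0$. Then*

$$\lim_{S\to\infty}S\,\rho_r(S)^j=\sigma/|\gamma| .$$

*Proof.* Write $r(s,\epsilon)=r_\epsilon\big(sT/T(\epsilon)-s_0(\epsilon)\big)$, where $r_\epsilon$ is the radial solution, rescaled to period $T$, with periapsis at zero. Fix $\sigma'<\sigma$. By Lemma 4, periodicity and holomorphic dependence, $r_\epsilon(x)$ is jointly holomorphic and bounded for $|\operatorname{Im}x|\le\sigma'$ and small $\epsilon$. It also stays away from $0$ and $2m$. For $s\le S$ and $|\epsilon|^j=O(1/S)$, the imaginary part of the argument is at most $|\gamma||\epsilon|^jS+o(1)$ in modulus. This proves the lower bound.

Suppose that $S\rho_r^j\ge h''>\sigma/|\gamma|$ along a sequence. For any real $x_*$, choose $s\in[S-T,S]$ with $s-s_0(0)\equiv x_*\pmod T$. Near $x=0$, the functions $r(s,xS^{-1/j})$ converge to $r_0(x_*-\gamma x^j)$. By Lemma 3(b) and (M), this limit is holomorphic for $|x|^j<h''$. As $x_*$ is arbitrary, $r_0$ is holomorphic in a strip of half-width $|\gamma|h''>\sigma$. This contradicts Lemma 4. ∎

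### 4.2 Stable Circular Reference Orbits

**Theorem 3.** *Let $Y$ be circular with $R>6m$. In (6), let $\alpha_+(\epsilon)=\alpha\epsilon^p+\dots$ and $k(\epsilon)=k(0)+\kappa\epsilon^j+\dots$, with $\alpha\kappa\ne0$. Then, with $A$ given by (8),*

$$\lim_{S\to\infty}|\alpha|\,\rho_r(S)^p\exp\!\big(|\kappa|S\rho_r(S)^j\big)=A .$$

*In particular, $\rho_r(S)^j\sim p\log S/(j|\kappa|S)$.*

*Proof.* Put $B(\varrho)=|\alpha|\varrho^p\exp(|\kappa|S\varrho^j)$, which increases with $\varrho$. If $B(\varrho)$ is held fixed as $S\to\infty$, then $S\varrho^j\sim p\log S/(j|\kappa|)$ and $S\varrho^{j+1}\to0$.

*Lower bound.* Let $A'<A''<A$. Multiplying $(\zeta_+,\zeta_-)$ by $(e^w,e^{-w})$ amounts to solving (4) for the complex time $w/(ik)$. Take $w$ real, large and fixed. Lemma 4(b) and holomorphic dependence then extend $\mathcal F$ to the two bidiscs

$$\{|\zeta_+|\le A'',\ |\zeta_-|\le c\}\quad\text{and}\quad\{|\zeta_+|\le c,\ |\zeta_-|\le A''\}, \tag{10}$$

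for small $c$ and for $L$ near its reference value. There $\mathcal F$ stays away from $0$ and $2m$.

If $B(\varrho)=A'$, $|\epsilon|\le\varrho$ and $s\le S$, then $|\zeta_\pm|\le A'+o(1)$ and $\zeta_+\zeta_-=\alpha_+\alpha_-\to0$. So $(\zeta_+,\zeta_-)$ lies in (10), and $\rho_r\ge\varrho$.

*Upper bound.* Suppose that, along a sequence, $\rho_r\ge\varrho$ with $B(\varrho)=A_1>A$. Choose $\epsilon_1$ with $|\epsilon_1|=\varrho$ and $i\kappa\epsilon_1^j>0$. Put

$$\epsilon=\epsilon_1(1+w/N),\qquad N=j|\kappa|S\varrho^j\to\infty .$$

Each compact subset of $\operatorname{Re}w<0$ is eventually mapped into $|\epsilon|<\varrho$. At $s=S$ we find

$$\zeta_+=A_1e^{w+i\beta}(1+o(1)),\qquad \zeta_-\to0,$$

with a real phase $\beta$ that converges along a subsequence. For $\operatorname{Re}w<\log(A/A_1)$, therefore, $r(S,\epsilon)\to R+f(A_1e^{w+i\beta})$.

By Lemma 3(b) and (M), the limit is holomorphic on all of $\operatorname{Re}w<0$. It is $2\pi i$-periodic, so $f$ extends to $|\zeta|<A_1$. This contradicts Lemma 4. ∎

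### 4.3 Pendulum Orbits and the Remaining Components

Let $Y$ be eccentric or stable circular. Write $\varrho_r$ for the leading radius found above,

$$\varrho_r=\Big(\frac{\sigma}{|\gamma|S}\Big)^{1/j}\quad\text{or}\quad \varrho_r=\Big(\frac{p\log S}{j|\kappa|S}\Big)^{1/j}.$$

Set $\varrho_r=\infty$ if the radial frequency is constant or all orbits of the family are circular. In those cases the lower bound arguments work on a fixed disc.

Let $\Omega(\epsilon)$ be the mean of $\dot\psi$. If $b_+=b\,\epsilon^{p'}+\dots$ and $\Omega=\Omega(0)+\kappa'\epsilon^{j'}+\dots$ with $b\kappa'\neq0$, put

$$\varrho_\vartheta=\Big(\frac{p'\log S}{j'|\kappa'|S}\Big)^{1/j'}.$$

Set $\varrho_\vartheta=\infty$ if $b_+\equiv0$ or $\Omega$ is constant.

**Theorem 4.** *If both radii are infinite, then $\inf_S\rho(S)>0$. Otherwise*

$$\rho(S)\sim\min(\varrho_r,\varrho_\vartheta).$$

*For coplanar families, Theorems 2 and 3 hold with $\rho$ in place of $\rho_r$.*

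*Proof.* On the discs used for the lower bounds, $r$ avoids $0$ and $2m$. So $t$ and $\psi$ are holomorphic by (5), which settles the coplanar case.

On these discs we also have $\psi=\Omega(\epsilon)s+O(1)$, uniformly in $S$. In the eccentric case this holds because $L/r^2-\Omega$ has a periodic primitive in the strip. In the circular case we integrate its power series term by term on (10), dividing the coefficient of $\zeta_+^l\zeta_-^n$, $l\neq n$, by $ik(l-n)$. If $\varrho_\vartheta=\infty$, then $\cos\vartheta$ is uniformly small, and the claims follow.

Otherwise put $\epsilon=x\varrho_\vartheta$. Within the above discs, and for $x\neq0$,

$$|b_\pm e^{\pm i\psi}|=S^{\,(p'/j')\left[\mp(s/S)\operatorname{sgn}\kappa'\,\operatorname{Im}x^{j'}-1\right]+o(1)} . \tag{11}$$

For $|\epsilon|\le c\min(\varrho_r,\varrho_\vartheta)$ with $c<1$, this and the maximum principle give $\cos\vartheta\to0$ uniformly. Then $\vartheta$ and $\varphi$ are holomorphic, which proves the lower bound.

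Suppose that $\rho\ge c\min(\varrho_r,\varrho_\vartheta)$ along a sequence, with $c>1$. Since $\rho\le\rho_r$, the minimum is eventually $\varrho_\vartheta$, and $\varrho_r\ge(c-o(1))\varrho_\vartheta$. Thus (11) applies for $|x|<c$.

The functions $\cos\vartheta(S,x\varrho_\vartheta)$ omit $\pm1$ by Lemma 3(a), and tend to zero for $|x|<1$. By (M) they tend to zero for $|x|<c$. But at a point with $1<|x|<c$ and $x^{j'}$ imaginary, one term in (11) diverges while the other tends to zero. This is a contradiction. ∎

For an eccentric reference orbit with $j=1$, the tilt is therefore irrelevant, and $S\rho(S)\to\sigma/|\gamma|$.

### 4.4 Marginally Stable and Unstable Reference Orbits

**Theorem 5.**

*(a) Let $R=6m$ and $L^2=12m^2+\delta\epsilon+\dots$ with $\delta\ne0$. Then*

$$\lim_{S\to\infty}S^4\rho(S)=\frac1{|\delta|}\Big(\frac{162\,\Gamma(\frac14)^4m^3}{\pi}\Big)^2 .$$

*(b) Let $3m<R<6m$, $\lambda=\sqrt{-k^2}$ and $\eta_1^r=-\alpha e^{\lambda s}+O(1)$ with $\alpha\ne0$. Then*

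$$\lim_{S\to\infty}e^{\lambda S}\rho(S)=\frac D{|\alpha|},\qquad D=(R-2m)\exp\int_{2m}^R\frac{g(r)-1}{R-r}\,dr ,$$

*with $g$ as in (7).*

*Proof.* (a) For $y=6m-r$, Eq. (4) becomes

$$\ddot y=\frac{my^2-(L^2-12m^2)(3m-y)}{(6m-y)^4}. \tag{12}$$

Put $s=Sx$, $y=1296\,m^3S^{-2}W$ and $w=-\delta\epsilon S^4/(2^83^7m^6)$. For bounded $w$, the problem converges as $S\to\infty$ to

$$W''=W^2+w,\qquad W(0)=W'(0)=0 .$$

For $w>0$ the solution blows up at

$$x_*=\int_0^\infty\frac{dW}{\sqrt{\frac23W^3+2wW}}=\Big(\frac{w_*}{w}\Big)^{1/4},\qquad w_*=\frac{3\,\Gamma(\frac14)^8}{64\pi^2}.$$

For complex $w$, Picard iteration gives $|W(x;w)|\le W(x;|w|)$. Hence, for $|w|\le w'<w_*$ and large $S$, the exact solution is holomorphic and $y=O(S^{-2})$ on $[0,S]$. Then $\operatorname{Im}\psi=O(1/S)$, so all four coordinates are holomorphic by (5).

Now take a real $w>w_*$. For large $S$, the exact solution reaches any prescribed value $W=K$, with $W'>0$, at some $x\le x_*+o(1)$. By (12), $W''\ge W^2/2$ for $0\le y\le4m$. The orbit thus reaches $r=2m$ after a further interval $O(K^{-1/2})$ in $x$. For large $K$ this happens before $s=S$, so $|\epsilon|\ge\rho(S)$ by Lemma 3(a). The limit is therefore $2^83^7m^6w_*/|\delta|$, as claimed.

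(b) The construction of (6), with $\dot r^2-x^2$ conserved and $Z_\pm=x\pm\dot r$, gives $r=R_L-\zeta_+-\zeta_-+\dots$ with $\zeta_\pm=\alpha_\pm(\epsilon) e^{\pm\lambda(\epsilon)s}$. On $\zeta_-=0$ write $r=R-f(\zeta)$. Eq. (4) yields

$$\lambda^2(\zeta\partial_\zeta)^2f=\frac{mf\,(f+R'-R)}{(R-f)^4},\qquad R'=\frac{3mR}{R-3m}>R .$$

The right-hand side has non-negative Taylor coefficients in $f$. By recursion, $f=\zeta+\dots$ has non-negative coefficients in $\zeta$.

Along the positive axis, $f$ is regular until it equals $R$, and by (7) it equals $R-2m$ at $\zeta=D$. By Pringsheim's theorem its radius of convergence exceeds $D$. Moreover, $|f(\zeta)|\le f(|\zeta|)<R-2m$ for $|\zeta|<D$.

Put $\epsilon=xe^{-\lambda S}$. Then $\zeta_+=\alpha xe^{\lambda(s-S)}(1+o(1))$ and $\zeta_-\to0$. We extend the normal form along $\zeta_-=0$ as in (10). For $|\alpha x|\le D'<D$, the radius $r$ is holomorphic and avoids $0$ and $2m$. Also,

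$$|\operatorname{Im}\psi|\le C\int_0^S(|\epsilon|+|\zeta_+|+|\zeta_-|)\,ds=O(1),$$

so all coordinates are holomorphic. For real $x$ with $\alpha x>D$, the orbit reaches $r=2m$ before $s=S$, and Lemma 3(a) gives the upper bound. ∎

### 4.5 Consequences for Satellite Constellations

**Accuracy at finite order.** In the situations of Theorems 1–3, fix $c<1$. Let $\varrho=c\rho(S)$ in Theorem 1 and $\varrho=c\rho_r(S)$ in Theorems 2 and 3. The proofs bound $r$ on $|\epsilon|\le\varrho$ by a constant $M$ that is independent of large $S$. Cauchy's estimates then bound the radial error of the $n$th order approximation on $[0,S]$ by

$$M\,\frac{(|\epsilon|/\varrho)^{n+1}}{1-|\epsilon|/\varrho}.$$

So within the lifetime each additional order gains a fixed factor in this bound. Beyond the lifetime, the errors of the series are unbounded as $n\to\infty$.

**Elliptical perturbations.** In the notation of [1], $\eta_1^r=C_{(1)}+C_{(2)}\sin ks+C_{(3)}\cos ks$. The amplitude enters the frequencies only quadratically, so for $p=j=1$,

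$$2|\alpha|=\sqrt{C_{(2)}^2+C_{(3)}^2},\qquad \kappa=C_{(1)}\frac{dk}{dR}=-\frac{3k\,(R^2-10mR+18m^2)}{2R(R-3m)(R-6m)}\,C_{(1)} .$$

This first order frequency shift also appears in [5]. For a coplanar family, Theorems 3 and 4 give

$$|\kappa\epsilon|\,S_*=\log\frac{A}{|\alpha\epsilon|}+o(1).$$

In the weak field, the corresponding number of revolutions is

$$N_*\simeq\frac{R}{3\pi|\epsilon C_{(1)}|}\left[\log\frac{2R}{|\epsilon|\sqrt{C_{(2)}^2+C_{(3)}^2}}-1\right].$$

Take $R=7370$ km, with radial offset and amplitude both $10$ km. This asymptotic formula gives about 490 revolutions, or 36 days.

**The line of nodes.** Consider circular orbits whose radius and tilt both change at first order, as in the example of [1]. Here $\varrho_r=\infty$, and Theorem 4 gives

$$\rho(S)\sim\frac{\log S}{|C_{(1)}\,d\Omega/dR|\,S},\qquad \Omega^2=\frac{m}{R^2(R-3m)} .$$

Summing the series (2) restores the fixed orbital plane, but only up to a time of order $\epsilon^{-1}\log(1/\epsilon)$. This particular limit comes from the singularity of the polar coordinates at complex $\epsilon$.

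**Shirokov's configuration.** The deviation considered in [15] has $C_{(1)}=0$. Both frequency shifts then start at second order or later, so $j,j'\ge2$. By Theorem 4 the lifetime is at least of order $\epsilon^{-2}\log(1/\epsilon)$, longer than the generic one by a factor of order $1/\epsilon$.

## 5 Conclusions

We have found the sharp asymptotic range of applicability of the geodesic deviation series along generic bound Kerr orbits, eccentric Schwarzschild orbits, and circular Schwarzschild orbits of every radius $R>3m$. For generic deviations, the leading lifetime depends only on the first order solution. It can thus be evaluated before any higher order equation is solved.

Higher orders improve the accuracy, as advocated in [1], but they cannot carry the series past this lifetime. Longer arcs require a new reference orbit or a resummation such as that of [5].

Our results concern the coordinate expansion (2) at equal proper times. They are asymptotic in $S$, and we have not bounded the rate at which the limits are approached. The Kerr constant $h$ is characterized by the drift field but is not evaluated in closed form. The corresponding problems for the covariant deviation vector of [6, 7], and for non-integrable models of the Earth, remain open.

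## A Conventions & Symbols

We set the speed of light and Newton's constant equal to one. Overdots denote derivatives with respect to proper time. The notation $f\sim g$ means $f/g\to1$.

| Symbol | Meaning |
|---|---|
| $m$, $a$ | Mass and spin parameter |
| $E$, $L$, $L_z$, $Q$ | Energy, total and axial angular momentum, Carter constant (per unit mass) |
| $\rho$, $\rho_r$ | Radii of uniform convergence on $[0,S]$: all components, radial component |
| $S_*$ | Lifetime of the series |
| $r_p$, $r_a$, $r_3$ | Periapsis, apoapsis, inner turning point |
| $T$, $k$, $\Omega$ | Proper radial period, radial and orbital frequency |
| $\sigma$, $A$, $D$, $h$ | Constants in (9), (8), Theorem 5 and Theorem 1 |
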